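\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\operatorname{cost}}
\DeclareMathOperator{\Var}{Var}

\title{Token Merging for Unrelated-Machine Weighted Completion Time:
An Elementary $(1.3125+\varepsilon)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tong and Xu recently showed that total weighted completion time on unrelated
machines can be approximated within $1.3168+\varepsilon$. Their proof combines
the configuration LP, Li's iterative rounding, and a $232$-cell certificate
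checked by interval arithmetic.

We give a short proof of their theorem that uses none of these, and obtain the
slightly smaller factor $21/16+\varepsilon=1.3125+\varepsilon$. The algorithm
solves an explicit LP of polynomial size, cuts the weight of each job into
tokens, and repeatedly merges equal tokens in pairs. A parity argument bounds
the variance created by each round. The ratio then follows from one integral and
four quadratic inequalities, all checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of $R\|\sum_j w_jC_j$ consists of a set $J$ of jobs and a set $M$ of
machines. Job $j$ has weight $w_j>0$. Machine $i$ can process the jobs of a set
$J_i\subseteq J$, and needs time $p_{ij}>0$ for job $j\in J_i$. All data are
rational. We seek a nonpreemptive schedule minimizing $\sum_jw_jC_j$, where
$C_j$ is the time at which $j$ finishes. It is optimal for each machine to run
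its jobs by nondecreasing $p_{ij}/w_j$ \citep{Smith1956}, so only the assignment
has to be chosen.

The problem is APX-hard \citep{HSW2001}. Independent rounding gives the factor
$3/2$ \citep{Skutella2001,SS2002}. This factor was first beaten by
\citet{BSS2021}, and stronger forms of negative correlation later lowered it to
$1.45$ \citep{IL2023} and $1.4$ \citep{Harris2025}.

The two best guarantees both rely on a computer. \citet{Li2025} reached
$1.36+\varepsilon$ by rounding the configuration LP iteratively within size
classes. \citet{TX2026} sharpened the analysis of that algorithm to
$1.3168+\varepsilon$. Their last step verifies a step function with $232$ values
by interval arithmetic on $217{,}894$ subintervals.

\subsection{Main result and contributions}

We prove the theorem of Tong and Xu in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ be fixed. A randomized polynomial-time algorithm for
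$R\|\sum_jw_jC_j$ finds a schedule of expected cost at most
$(\frac{21}{16}+\varepsilon)\OPT$. In particular, the factor $1.3168$ is
achievable.
\end{theorem}

The proof assumes only Smith's rule and the polynomial solvability of linear
programs. It replaces each of the three heavy parts of the earlier argument.
\begin{itemize}
\item \emph{Relaxation.} The analysis needs just one family of linear
inequalities. We impose these directly, and so avoid the configuration LP and
its approximation scheme \citep{SW2013}.
\item \emph{Rounding.} In place of size classes, marked edges and iterative
rounding, each round two-colors the union of two matchings. One variance
computation (Theorem~\ref{thm:prefix}) is the entire analysis of the rounding.
\item \emph{Certificate.} The variance saved by a round is bounded below by an
affine function of the LP solution. Its average over a random scale can be
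computed in closed form, so there is no profile to search for or to verify.
\end{itemize}

\subsection{Related work and scope}

The outline of the analysis comes from earlier work. The decomposition of the
cost into prefixes, and the use of a randomly shifted geometric scale for the
job weights, follow \citet{Li2025}. From \citet{TX2026} we take the
normalization of a prefix before averaging over the shift, and the reduction to
an inequality in one variable. Our LP constraints are the inequalities that
their Theorem~3.1 derives from the configuration LP. \citet{ASV2026} use a
similar inequality for identical machines. We prove everything that we use.

The merging step adapts the binary rounding method of \citet{BS1984}, in the
form used by \citet{DFKO2006}, who pair consecutive entries to control all
initial sums of a matrix. Doubling the unit of flow from round to round also
appears in unsplittable flow, for demands that divide one another
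\citep{Skutella2002}. What we add is the treatment of arbitrary weights by
retiring odd tokens, and the resulting variance bound.

Our algorithm differs from Li's, and we make no new claim about his. Like his,
it needs weights that are the same on all machines. For machine-dependent
weights, \citet{HLRV2026} obtain the factor $1.387$.

\paragraph{Organization.}
Section~\ref{sec:framework} presents the LP, the rounding and its variance
bound. Section~\ref{sec:analysis} compares that bound with the LP and proves
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains closing remarks.

\section{The token-merging framework}\label{sec:framework}

Scale the weights so that $\min_jw_j=1$. We write $w(A):=\sum_{j\in A}w_j$ and
$x_+:=\max\{x,0\}$.

\subsection{Prefix decomposition and a compact LP}

For each machine $i$, list $J_i$ by nonincreasing $\sigma_{ij}:=p_{ij}/w_j$,
with ties broken in a fixed way. A \emph{prefix} of $i$ is a nonempty initial
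segment $P$ of this list. Let $\lambda_{iP}\ge0$ be half the drop in
$\sigma_{ij}$ from the last job of $P$ to the next job of the list, the value
after the end of the list being $0$.

Suppose that machine $i$ runs the set $A$ by Smith's rule. Each job $j\in A$
contributes $\sigma_{ij}w_j^2$ to the cost, and each unordered pair of distinct
jobs $j,j'\in A$ contributes $\min\{\sigma_{ij},\sigma_{ij'}\}w_jw_{j'}$. Since
$\min\{\sigma_{ij},\sigma_{ij'}\}=2\sum_{P\ni j,j'}\lambda_{iP}$, also for
$j=j'$, the cost is
\begin{equation}\label{eq:cost}
\cost_i(A)=\sum_P\lambda_{iP}\Big(\sum_{j\in A\cap P}w_j^2+w(A\cap P)^2\Big).
\end{equation}

Fix a rational $\delta>0$ and let
\[
\Gamma:=\{0\}\cup\big\{\tfrac45(1+\delta)^k:
k\in\mathbb Z_{\ge0},\ (1+\delta)^k\le w(J)\big\}.
\]
The LP has a variable $z_{ij}\ge0$ for each $i$ and $j\in J_i$; all other
$z_{ij}$ are $0$. It also has a variable $F_{iP}$ for each prefix, standing for
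the last term of \eqref{eq:cost}. With
\[
\varphi_{iP}(\gamma):=
\sum_{j\in P}z_{ij}\big(2\gamma w_j+(w_j-\gamma)_+^2\big)-\gamma^2,
\]
which is affine in $z$, the LP is
\begin{align*}
\min\quad&\sum_{i}\sum_P\lambda_{iP}\Big(\sum_{j\in P}z_{ij}w_j^2+F_{iP}\Big)\\
\text{s.t.}\quad&\sum_iz_{ij}=1&&\text{for all }j\in J,\\
&F_{iP}\ge\varphi_{iP}(\gamma)&&\text{for all }i,\ P\text{ and }\gamma\in\Gamma.
\end{align*}
It has polynomial size. The constraint for $\gamma=0$ gives $F_{iP}\ge0$. From
now on $z$ and the $F_{iP}$ form an optimal solution, of value $\LP$.

\begin{lemma}\label{lem:relax}
$\LP\le\OPT$.
\end{lemma}

\begin{proof}
Take the $0$--$1$ vector of an optimal assignment. If machine $i$ receives $A$,
put $F_{iP}=L^2$, where $L=w(A\cap P)$. By \eqref{eq:cost}, the objective equals
$\OPT$. The constraint for $\gamma$ reads
$(L-\gamma)^2\ge\sum_{j\in A\cap P}(w_j-\gamma)_+^2$. It holds because
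$(L-\gamma)_+\ge\sum_{j\in A\cap P}(w_j-\gamma)_+$.
\end{proof}

\subsection{Random dyadic scales and token merging}

Let $\beta=2^U$ with $U$ uniform on $[0,1)$, and put $d_k:=\beta2^k$ for
$k\in\mathbb Z$. Job $j$ joins the process in round
$k_j:=\lfloor\log_2(w_j/2000)\rfloor$, so that
\begin{equation}\label{eq:entry}
w_j/4000<d_{k_j}<w_j/1000.
\end{equation}
A \emph{token} belongs to a job, has a weight, sits on a machine, and is either
\emph{active} or \emph{retired}. The tokens of job $j$ always have total weight
$w_j$.

\begin{enumerate}
\item \textbf{Split.} Cut job $j$ into $\lfloor w_j/d_{k_j}\rfloor$ active
tokens of weight $d_{k_j}$, and one retired token holding the remainder, if
there is one. Place each token independently, on machine $i$ with probability
$z_{ij}$.

\item \textbf{Merge.} For $k=\min_jk_j,\ \min_jk_j+1,\dots$, until no active
token is left, run the following round. At its start, each job with $k_j\le k$
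has $\lfloor w_j/d_k\rfloor$ active tokens, all of weight $d_k$. The other jobs
wait.
\begin{enumerate}
\item Each job with $k_j\le k$ pairs up its active tokens by a fixed rule that
ignores their locations, and retires the odd one out, if any. Call the paired
tokens \emph{players}.
\item Each machine sorts the players sitting on it according to its list of
jobs. It pairs the first with the second, the third with the fourth, and so on.
\item The job pairs and the machine pairs are two matchings on the players, so
their union is a bipartite graph. In each connected component, pick one of the
two sides by a fair coin. Its players win and the others lose.
\item Each job pair, which has exactly one winner, is replaced by one active
token of weight $2d_k=d_{k+1}$ on the winner's machine.
\end{enumerate}

\item \textbf{Assign.} Independently, each job $j$ picks one of its tokens with
probability proportional to weight, and is assigned to that token's machine.
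\end{enumerate}

The invariant in Step~2 is maintained because
$\lfloor\lfloor x\rfloor/2\rfloor=\lfloor x/2\rfloor$.

\subsection{The prefix variance bound}

Independent rounding gives the weight received from a prefix a variance of at
most $\sum_{j\in P}z_{ij}w_j^2$. Merging saves a definite amount on this bound
in every round in which the prefix is expected to have more than one player.

\begin{theorem}[Prefix variance bound]\label{thm:prefix}
Fix any $\beta\in[1,2)$. Job $j$ is assigned to machine $i$ with probability
$z_{ij}$. If $L$ is the total weight of the jobs of a prefix $P$ that are
assigned to $i$, then
\[
\Var L\le\sum_{j\in P}z_{ij}w_j^2-S_\beta,
\]
where
\[
S_\beta:=\sum_{k\in\mathbb Z}d_k^2\,(\mu_k-1)_+,
\qquad
\mu_k:=2\sum_{j\in P:\,k_j\le k}z_{ij}\Big\lfloor\frac{w_j}{2d_k}\Big\rfloor.
\]
\end{theorem}

\begin{proof}
With $\beta$ fixed, the weights of all tokens and the job pairs are
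deterministic; only the locations are random. Given the past, each player wins
with probability $1/2$. By induction, every token of $j$ sits on $i$ with
probability $z_{ij}$. This gives the first claim.

Call a token \emph{inside} if it sits on $i$ and belongs to a job of $P$. At any
stage, let $X$ be the total weight of the inside tokens, active or retired, and
let $H$ be the sum of their squared weights. We track
\[
\Phi:=\E H-\Var X.
\]
After Step~1 we have $\Phi\ge0$, since the tokens are placed independently.

Consider round $k$, and let $N$ be the number of inside players, so that
$\E N=\mu_k$. In effect, each of them doubles its weight or disappears, each with
probability $1/2$. Its expected squared weight therefore rises from $d_k^2$ to
$2d_k^2$, and $\E H$ grows by $d_k^2\mu_k$.

The inside players come first in the sorted order on machine $i$. Hence they
form machine pairs among themselves, except for the last one if $N$ is odd. Such
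a pair has one winner and one loser, and leaves $X$ unchanged. So $X$ stays the
same if $N$ is even, and changes by $\pm d_k$ with a fair sign if $N$ is odd.
Thus $\Var X$ grows by
\[
d_k^2\Pr(N\text{ is odd})\le d_k^2\min\{1,\mu_k\}.
\]
The round therefore increases $\Phi$ by at least $d_k^2(\mu_k-1)_+$, and
$\Phi\ge S_\beta$ after Step~2.

Finally, condition on the outcome of Step~2, and let $y_j$ be the total weight
of the inside tokens of job $j\in P$. The jobs go to $i$ independently, with
probabilities $y_j/w_j$. So $L$ has conditional mean $X$ and conditional
variance
\[
\sum_{j\in P}y_j(w_j-y_j)\le\sum_{j\in P}y_jw_j-H.
\]
Since $\E y_j=z_{ij}w_j$, the law of total variance gives
$\Var L\le\sum_{j\in P}z_{ij}w_j^2-\Phi$.
\end{proof}

\section{Analysis of the approximation ratio}\label{sec:analysis}

We compare the algorithm with the LP one prefix at a time.
Section~\ref{sec:normalize} states the inequality we need,
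Sections~\ref{sec:moment} and~\ref{sec:saving} bound two of its terms, and
Section~\ref{sec:verify} completes its proof. Throughout, $\alpha:=21/16$.

\subsection{Normalization of a prefix and the target inequality}
\label{sec:normalize}

Fix a machine $i$ and a prefix $P$. Write $z_j:=z_{ij}$, and let sums over $j$
range over $P$. Put $V:=\sum_jz_jw_j$. If $V=0$, the prefix costs the algorithm
nothing, so assume $V>0$ and define
\[
r_j:=\frac{w_j}{V},\qquad
Q:=\sum_jz_jr_j^2,\qquad
F:=\frac{F_{iP}}{V^2},\qquad
\overline S:=\frac{\E_\beta S_\beta}{V^2}.
\]
Note that $\sum_jz_jr_j=1$.

The prefix contributes $\lambda_{iP}V^2(Q+F)$ to the LP. For every $\beta$, the
weight $L$ has mean $V$, and hence second moment $V^2+\Var L$. By
\eqref{eq:cost} and Theorem~\ref{thm:prefix}, the prefix contributes at most
$\lambda_{iP}V^2(2Q+1-\overline S)$ to the expected cost. Our goal is therefore
\begin{equation}\label{eq:target}
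2Q+1-\overline S\le\alpha\big(Q+(1+\delta)F\big).
\end{equation}

\subsection{A lower bound on the LP moment}\label{sec:moment}

\begin{lemma}\label{lem:moment}
$(1+\delta)F\ge\frac{24}{25}+\sum_jz_j\big(r_j-\frac45\big)_+^2$.
\end{lemma}

\begin{proof}
Write $\varphi$ for $\varphi_{iP}$, so that
$\varphi(\gamma)=\gamma(2V-\gamma)+\sum_jz_j(w_j-\gamma)_+^2$. For
$\gamma:=4V/5$, the claim says that $(1+\delta)F_{iP}\ge\varphi(\gamma)$.

If $V\ge1$, then, since $V\le w(J)$, some $\gamma'\in\Gamma$ satisfies
$\gamma/(1+\delta)\le\gamma'\le\gamma$. Comparing term by term gives
$F_{iP}\ge\varphi(\gamma')\ge\varphi(\gamma)/(1+\delta)$.

If $V<1$, then $\gamma<1\le w_j$ for all $j$, and $\sum_jz_j\le V<1$. Hence
$\varphi(\gamma)=\varphi(0)+\gamma^2(\sum_jz_j-1)\le\varphi(0)\le F_{iP}$.
\end{proof}

\subsection{A lower bound on the average saving}\label{sec:saving}

For $r>0$, define
\[
g(r):=\sum_{q=1}^\infty\min\Big\{1,\frac rq\Big\}^2-\frac{r^2}{250}.
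\]

\begin{lemma}\label{lem:saving}
$\overline S\ge\frac9{25}\big(\sum_jz_jg(r_j)-\frac12\big)$.
\end{lemma}

\begin{proof}
For $t>0$, let
\[
\mu(t):=2\sum_{j:\,r_j\le1000t}z_j\Big\lfloor\frac{r_j}{2t}\Big\rfloor.
\]
By \eqref{eq:entry}, $w_j\le1000d_k$ implies $k_j\le k$. So
$\mu_k\ge\mu(d_k/V)$. Because $\log_2\beta$ is uniform on $[0,1)$, every
measurable $h\ge0$ satisfies
$\E_\beta\sum_kh(d_k/V)=\frac1{\ln2}\int_0^\infty h(t)\,\frac{dt}t$. As
$1/\ln2>36/25$, we obtain
\begin{equation}\label{eq:integral}
\overline S\ge\frac1{\ln2}\int_0^\infty t\,(\mu(t)-1)_+\,dt
\ge\frac{36}{25}\int_0^{1/2}t\,(\mu(t)-1)\,dt.
\end{equation}
Now $\lfloor r/(2t)\rfloor$ counts the integers $q\ge1$ with $t\le r/(2q)$.
Therefore
\[
\int_0^{1/2}2t\Big\lfloor\frac r{2t}\Big\rfloor dt
=\sum_{q=1}^\infty\int_0^{\min\{1,r/q\}/2}2t\,dt
=\frac14\sum_{q=1}^\infty\min\Big\{1,\frac rq\Big\}^2.
\]
The integrand on the left is at most $r$, so discarding $t<r/1000$ loses at most
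$r^2/1000$. Thus $\int_0^{1/2}t\mu(t)\,dt\ge\frac14\sum_jz_jg(r_j)$. Substitute
this and $\int_0^{1/2}t\,dt=\frac18$ into \eqref{eq:integral}.
\end{proof}

\subsection{Verification of the factor $21/16$}\label{sec:verify}

\begin{theorem}\label{thm:factor}
Inequality \eqref{eq:target} holds for every machine and every prefix with
$V>0$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:moment} and~\ref{lem:saving}. The constant terms add up to
$\frac{24}{25}\alpha-1-\frac9{50}=0.08=0.08\sum_jz_jr_j$. So the right side of
\eqref{eq:target} minus the left side is at least $\sum_jz_jG(r_j)$, where
\[
G(r):=(\alpha-2)r^2+\alpha(r-0.8)_+^2+0.36\,g(r)+0.08\,r.
\]
We show that $G(r)\ge0$ for all $r>0$.

Let $\zeta:=\sum_qq^{-2}=\pi^2/6>1.644$. The series in $g$ equals $\zeta r^2$
for $r\le1$, and $1+(\zeta-1)r^2$ for $1\le r\le2$. It is nondecreasing in $r$,
so it exceeds $3$ for $r\ge2$. This gives the second column below. The third
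column follows because $\alpha(r-0.8)^2=1.3125r^2-2.1r+0.84$.
\begin{center}
\begin{tabular}{llll}
\toprule
Range & $g(r)$ is at least & $G(r)$ is at least & $AC$\\
\midrule
$0<r\le0.8$ & $1.64r^2$ & $r(0.08-0.0971r)$ & \\
$0.8\le r\le1$ & $1.64r^2$ & $1.2154r^2-2.02r+0.84$ & $1.020936$\\
$1\le r\le2$ & $1+0.64r^2$ & $0.8554r^2-2.02r+1.2$ & $1.02648$\\
$r\ge2$ & $3-0.004r^2$ & $0.62r^2-2.02r+1.92$ & $1.1904$\\
\bottomrule
\end{tabular}
\end{center}
The first bound is positive since $0.0971\cdot0.8<0.08$. The other three have
the form $Ar^2-2.02r+C$ with $A>0$ and $AC>1.01^2=1.0201$. Their discriminants
are negative, so they are positive too.
\end{proof}

\subsection{From prefixes to the global guarantee}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply \eqref{eq:target} by $\lambda_{iP}V^2\ge0$ and sum over machines and
prefixes. With Lemma~\ref{lem:relax}, this bounds the expected cost by
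\[
\alpha(1+\delta)\LP\le\alpha(1+\delta)\OPT.
\]
Any $\delta\le\varepsilon/2$ gives the factor $21/16+\varepsilon$, and
$\delta=1/400$ gives a factor below $1.316$.

The LP has polynomial size. By \eqref{eq:entry}, there are at most $4000|J|$
tokens and $O(1+\log w(J))$ rounds. So the running time is polynomial.

The real number $\beta$ can be avoided. Let
$\beta':=\lfloor2000\beta\rfloor/2000$. The indices $k_j$ do not depend on the
shift, so each $\mu_k$ is nonincreasing in it. Hence
$S_{\beta'}\ge(\beta'/\beta)^2S_\beta\ge0.999\,S_\beta$. Since
$0.999/\ln2>36/25$, Lemma~\ref{lem:saving}, and with it the guarantee, also
holds for the shift $\beta'$. It therefore suffices to run the rounding for each
of the $2000$ values of $\beta'$ and return the cheapest schedule. All weights
and probabilities are then rationals of polynomial length.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

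The theorem of Tong and Xu follows from a compact LP and one property of the
rounding: when equal tokens are paired in list order, a prefix contains at most
one player whose move is not cancelled. Each round thus adds at most one token's
worth of variance, however many jobs take part.

We chose the constant $21/16$ for easy arithmetic and do not claim that it is
the true ratio of the algorithm. The analysis gains nothing from the last step,
in which the jobs choose among their retired tokens independently. Coordinating
these choices is a natural way to seek a smaller factor.

\end{document}
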